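# Optimal Matrix Completion under User-Level Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Recovering a low-rank matrix from a few noisy entries is the basic model of collaborative filtering, where each row holds the ratings of one person. Its statistical limits are well understood, but the price of protecting entire rows has remained unknown. We determine this price, up to logarithmic factors, for incoherent matrices with bounded condition number under Gaussian noise.

With $n$ users, $d$ items, rank $r$, coherence $\mu$, sampling rate $p$ and noise level $\sigma$, privacy adds $\sigma^2\mu r^2d/(pn^2\varepsilon^2)$ to the minimax mean squared error, until that error reaches the size of the signal. This holds as soon as $p$ exceeds $\mu r/\min(d,\varepsilon n)$. Below that sampling rate, consistent private completion is impossible even without noise.

Our estimator perturbs the projector onto the item subspace, whose leave-one-user-out sensitivity we bound sharply. A general sampling scheme turns this high-probability bound into privacy on every input. The expected running time is polynomial when $1/\delta$ is polynomial in the dimensions.

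## 1 Introduction

Matrix completion is the task of recovering a large low-rank matrix from a small random sample of its entries. It is the standard model for recommender systems, in which rows are users and columns are items. Its non-private theory is mature. Exact recovery was studied by Candès and Recht (2009), Candès and Tao (2010), Recht (2011) and Chen (2015), and the optimal sampling rate was recently attained by Hariri (2026) and Yan et al. (2026). For noisy entries, see Keshavan et al. (2010) and Chen et al. (2020).

The rows of a ratings matrix are personal information. Narayanan and Shmatikov (2008) showed that a handful of ratings can identify a subscriber. Moreover, the predictions given to one user are computed from the ratings of all the others, so the predictions themselves can leak.

Differential privacy (DP), introduced by Dwork et al. (2006), limits such leakage. Jain et al. (2018) gave completion algorithms with provable accuracy that protect whole rows, and asked how the optimal error depends on the numbers of users and items. We answer this question for the standard incoherent model.

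### 1.1 Problem formulation

We write $\|\cdot\|$, $\|\cdot\|_{\rm F}$, $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_{\max}$ for the spectral norm, the Frobenius norm, the largest Euclidean row norm and the largest absolute entry. Fix a constant $\kappa\ge2$, and let $\mu\ge1$ and $\mu r\le n\wedge d$. The parameter space $\Theta$ consists of the rank-$r$ matrices $M\in\mathbb R^{n\times d}$ whose singular value decomposition (SVD) $U\Sigma V^\top$ satisfies

$$
\lambda I_r\preceq\Sigma\preceq\kappa\lambda I_r,\qquad \|U\|_{2,\infty}^2\le\frac{\mu r}{n},\qquad \|V\|_{2,\infty}^2\le\frac{\mu r}{d}.
$$

Each item $j$ belongs to the set $\Omega_i$ rated by user $i$ independently with probability $p$. The record of user $i$ consists of $\Omega_i$ and the values

$$
Y_{ij}=M_{ij}+\xi_{ij},\quad j\in\Omega_i,\qquad \xi_{ij}\overset{\rm i.i.d.}{\sim}\mathcal N(0,\sigma^2). \tag{1}
$$

Two datasets $\mathcal D,\mathcal D'$ are $i$-neighbors if they differ only in the record of user $i$. Both the rated items and the values may change arbitrarily. An algorithm $\mathsf A$ is $(\varepsilon,\delta)$-DP if

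$$
\mathbb P(\mathsf A(\mathcal D)\in\mathcal A)\le e^\varepsilon\,\mathbb P(\mathsf A(\mathcal D')\in\mathcal A)+\delta \tag{2}
$$

for all measurable $\mathcal A$, all $i$ and all $i$-neighbors.

A user's predictions must depend on her own ratings. The accepted requirement is therefore *joint* DP (Kearns et al., 2014). An estimator $\widehat M$ is jointly $(\varepsilon,\delta)$-DP if, for each $i$, the collection of all rows of $\widehat M$ other than row $i$ satisfies (2) for all $i$-neighbors. We denote this class by $\mathcal J_{\varepsilon,\delta}$. Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/2$. The symbols $C,c,\lesssim$ involve constants that depend only on $\kappa$.

### 1.2 Main contribution

Suppose $\mu\ge5$, $p\le1/2$ and $\delta\le\varepsilon/\sqrt d$. We prove that, up to logarithmic factors in both the rate and the threshold,

$$
\inf_{\widehat M\in\mathcal J_{\varepsilon,\delta}}\sup_{M\in\Theta}\frac{\mathbb E\|\widehat M-M\|_{\rm F}^2}{nd}\asymp
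\begin{cases}
\left(\dfrac{\sigma^2r}{pd}+\dfrac{\sigma^2\mu r^2d}{pn^2\varepsilon^2}\right)\wedge\dfrac{r\lambda^2}{nd}, & p\gtrsim\dfrac{\mu r}{d\wedge\varepsilon n},\\[3mm]
\dfrac{r\lambda^2}{nd}, & p\lesssim\dfrac{\mu r}{d\wedge\varepsilon n}.
\end{cases} \tag{3}
$$

Here $r\lambda^2/(nd)$ is the order of the risk of the zero estimator. The rank and the coherence may diverge, and $n$ may be much smaller than $d$. The required sampling rate is linear in $\mu r$, and the cost of privacy is proportional to the noise variance, however large the ratings are.

Our starting point is an idea of Cai, Xia and Zha (2024) for private PCA. Using an explicit representation formula, they showed that one observation moves the sample spectral projector mainly through a cross term. This term is the product of the observation's components inside and outside the signal subspace. The projector is thus far less sensitive than the covariance matrix, and it is the right object to perturb. We apply this principle to the item subspace, which requires two further steps.

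First, with missing entries, the component of a zero-filled row outside the subspace is as large as the signal. We therefore use an iterative estimator. We derive a representation formula for one iteration and show that the influence of a user contracts along the iterations, until only a cross term of the size of the noise remains.

Second, a high-probability sensitivity bound protects only typical datasets. We give a mechanism that is private on all inputs and whose accuracy needs only such a bound (Theorem 1). It applies to any vector-valued statistic.

### 1.3 Related work

Private recommendation goes back to McSherry and Mironov (2009). Under joint DP, Jain et al. (2018) analyzed a Frank–Wolfe method for matrices of bounded nuclear norm. For incoherent low-rank matrices, the best guarantees we know are those of Chien et al. (2021), for alternating least squares, and Wang et al. (2023), for a gradient method on the factors. Their sampling requirements are superlinear in $r$, and their privacy errors scale with the signal. To our knowledge, no matching lower bound was available. For fully observed data, Singhal and Steinke (2021) and Tsfadia (2024) showed that private subspace estimation becomes easier as the data approach a subspace.

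The classical ways to exploit small local sensitivity are smooth sensitivity (Nissim et al., 2007) and propose-test-release (Dwork and Lei, 2009). Black-box versions examine $n^{O(\log(1/\delta)/\varepsilon)}$ subsets (Ghazi et al., 2023; Linder et al., 2025). Brown et al. (2026) obtain polynomial time for monotone statistics. Rubinstein and Aldà (2017) estimate the sensitivity by sampling, which gives privacy only for random data. Our mechanism combines stability under subsampling (Smith and Thakurta, 2013) with random stopping (Liu and Talwar, 2019).

Our iteration is a resampled Riemannian gradient method (Wei et al., 2020) with the orthographic retraction (Absil and Malick, 2012). The use of row and entry norms follows Chen (2015). The lower bound adapts fingerprinting (Bun et al., 2014) in the score-attack form of Cai, Wang and Zhang (2023).

### 1.4 Organization of the paper

Section 2 describes the mechanism, the estimator and its sensitivity. Sections 3 and 4 give the upper and lower bounds. Section 5 treats noiseless data, and Section 6 states the limitations. Section 7 collects technical lemmas. Proofs are in the Appendix.

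## 2 Methodology: Gaussian Mechanism and Leave-One-Out Sensitivity

We use the following case of Theorem A.1 of Dwork and Roth (2014), with privacy parameter $\log2$.

**Lemma 1 (Gaussian mechanism).** *Let $G$ be a standard Gaussian vector and $\omega=3\Delta\sqrt{\log(2/\delta)}$. If $\|x-y\|\le\Delta$, then $\mathbb P(x+\omega G\in\mathcal A)\le2\,\mathbb P(y+\omega G\in\mathcal A)+\delta$ for every Borel set $\mathcal A$.*

### 2.1 From typical sensitivity to worst-case privacy

For $T\subseteq[n]$, let $f(T)$ be a vector computed deterministically from the records of the users in $T$. Call $T$ *stable* if $\|f(T)-f(T\setminus\{i\})\|\le\Delta$ for all $i\in T$. The symbol $\perp$ denotes a refusal to answer.

> **Algorithm 1: Stable release**
>
> **Input:** $f,\Delta,\varepsilon,\delta$ and an integer $K\ge1$. Set $\gamma=\varepsilon/(4K)$ and take $\omega$ from Lemma 1.
>
> Run $K$ independent trials of the following procedure.
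>
> 1. With probability $1/2$, end the trial with $\perp$.
> 2. Form $S$ by keeping each user independently with probability $\gamma$.
> 3. Draw $T$ uniformly among the subsets of $S$. If $T$ is not stable, end with $\perp$.
> 4. With probability $\delta$, end with $f(T)+\omega G$. Otherwise return to Step 3 with the same $S$.
>
> **Return** the first result other than $\perp$, or $\perp$ if there is none.

**Theorem 1.** *For every $f$ and $\Delta>0$, Algorithm 1 is $(\varepsilon,\delta)$-DP and evaluates $f$ at most $K(n+1)/\delta$ times in expectation.*

*Suppose the data are random and $\mathcal G$ is a data-dependent family of stable sets. Assume $\mathbb P(T\notin\mathcal G)\le\beta$ when $T$ contains each user independently with probability $\gamma/2$. Then, with probability at least $1-2^{-K}-K\beta/\delta$, the output is $f(T^*)+\omega G$ for some $T^*\in\mathcal G$. Here $G$ is standard Gaussian and independent of the data and $T^*$.*

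The repeated tests ensure that adding a user to $S$ cannot make any answer much more likely. The subsampling in Step 2 supplies the reverse inequality.

### 2.2 Differentially private completion

The parameters $r,\mu,\lambda,\sigma,p$ are treated as known. Put

$$
L=\log\frac{nd(2+\lambda/\sigma)}{\varepsilon\delta},\qquad K=\lceil8L\rceil,\qquad\gamma=\frac{\varepsilon}{4K},\qquad R=\frac{\sigma}{\sqrt p}\left(\sqrt n+\frac{d\sqrt{\mu r}}{\varepsilon\sqrt n}\right).
$$

**Batches.** Each user splits her record into batches $0,\dots,2K$. Define $q$ by $1-(1-q)^{2K+1}=p$, so that $q\ge p/(2K+1)$. For each rated item she draws $2K+1$ Bernoulli$(q)$ indicators, conditioned not to be all zero. They specify which batches contain the item. Its value in batch $k$ is

$$
Y^k_{ij}=Y_{ij}+\sigma\sqrt{2K+1}\,(g_k-\bar g),
$$

where $g_0,\dots,g_{2K}$ are fresh standard Gaussians with average $\bar g$.

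These values are jointly Gaussian and uncorrelated. Hence the batches are independent copies of model (1), with $(q,(2K+1)\sigma^2)$ in place of $(p,\sigma^2)$. Both splitting devices are standard; see Hardt and Wootters (2014) and Neufeld et al. (2024). Let $\mathcal P_k$ set the entries outside batch $k$ to zero, and define the row-wise operation

$$
Z_k(X)=X+q^{-1}\mathcal P_k(Y^k-X).
$$

**Norms.** When working with at most $m$ users, set $a=4\mu r/m$ and $b=\mu r/d$. If the rows of $F$ are indexed by users, let $\|F\|_\star=\max\{\|F\|,a^{-1/2}\|F\|_{2,\infty}\}$. If they are indexed by items, use $b$ in place of $a$. For a user-by-item matrix $W$, let

$$
[\![W]\!]=\max\big\{\|W\|_\star,\ \|W^\top\|_\star,\ (ab)^{-1/2}\|W\|_{\max}\big\}.
$$

Directly from the definitions,

$$
\|FB\|_\star\le\|F\|_\star\|B\|,\qquad[\![F_1BF_2^\top]\!]\le\|F_1\|_\star\|B\|\,\|F_2\|_\star. \tag{4}
$$

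**The item projector.** Given $T\subseteq[n]$, keep only the rows in $T$, and take $m=\gamma n$ and $\Lambda=\lambda\sqrt\gamma/2$. Let $\bar X$ minimize $\|X-Z_0(0)\|$ over the convex set $[\![X]\!]\le2\kappa\Lambda$, to additive accuracy $\Lambda/100$. Let $X_0$ be a best rank-$r$ approximation of $\bar X$. For $k=1,\dots,K$, set

$$
X_k=Z\Psi(\Phi^\top Z\Psi)^{-1}\Phi^\top Z,\qquad Z=Z_k(X_{k-1}), \tag{5}
$$

where $\Phi$ and $\Psi$ are bases of the column and row spaces of $X_{k-1}$. The choice of bases does not affect (5).

Let $P(T)$ be the orthogonal projector onto the row space of $X_K$. All choices are made deterministically. We set $P(T)=0$ if a step is undefined or an iterate does not have rank $r$.

> **Algorithm 2: Private matrix completion**
>
> 1. If $\lambda<C_1L^4R$, return $\widehat M=0$.
> 2. Run Algorithm 1 with $f(T)=(P(T),P(T))\in\mathbb R^{2d^2}$ and
> $$\Delta=C_2\frac{\sigma L^3}{\lambda\varepsilon}\sqrt{\frac{\mu rd}{np}}.$$
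> If the result is $\perp$, return $\widehat M=0$. Otherwise call it $(P_1,P_2)$.
> 3. Let $V_1$ hold the top $r$ left singular vectors of $P_1$. Publish the orthogonal projector $\widetilde P$ onto the range of $P_2V_1$.
> 4. Starting from $M_0=0$, each user computes her row of $M_k=Z_{K+k}(M_{k-1})\widetilde P$ for $k=1,\dots,K$.
> 5. **Return** $\widehat M=M_K$, with every row of norm above $2\kappa\lambda\sqrt{\mu r/n}$ replaced by zero.

The constant $C_2$ is chosen sufficiently large, and then $C_1$ is chosen sufficiently large.

**Lemma 2.** *Algorithm 2 is jointly $(\varepsilon,\delta)$-DP on all datasets, whether or not they follow (1). Its expected number of arithmetic operations is polynomial in $n$, $d$, $L$ and $1/\delta$.*

### 2.3 Sensitivity analysis

Our only sampling requirement is

$$
p\ge C_1\frac{\mu rL^3}{d\wedge\varepsilon n}. \tag{6}
$$

**Lemma 3.** *Let $M\in\Theta$, and assume (6) and $\lambda\ge C_1L^4R$. Let $T$ contain each user independently with probability $\gamma/2$. With probability at least $1-e^{-10L}$,*

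$$
\max_{i\in T}\|P(T)-P(T\setminus\{i\})\|_{\rm F}\le\frac{\Delta}{\sqrt2},\qquad\|P(T)-VV^\top\|_\star\lesssim\frac{L^3R}{\lambda}.
$$

Up to logarithms, $\Delta$ equals $\sqrt a\cdot\sigma\sqrt{d/p}\,/\Lambda$. The factor $\sqrt a$ bounds the user's coordinates in the signal subspace, and $\sigma\sqrt{d/p}$ is the norm of her rescaled residual. This is the cross-term structure found by Cai, Xia and Zha (2024).

## 3 Upper Bounds with Differential Privacy

### 3.1 Representation formula

The error of update (5) has a closed form, which plays the role of the perturbation series in the PCA analysis. We do not require $U$ to be orthonormal, so that the same formula covers a matrix with one row deleted.

**Lemma 4.** *Let $A=U\Sigma V^\top$ with $V^\top V=I_r$. Let $X$ have rank $r$, and suppose $B=U^\top XV$ is invertible. Then*

$$
\Phi=XVB^{-1},\qquad\Psi=X^\top UB^{-\top}=V+(I-VV^\top)(X-A)^\top UB^{-\top} \tag{7}
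$$

*are bases of the column and row spaces of $X$, with $U^\top\Phi=V^\top\Psi=I_r$. Let $Z=A+\Xi$ and*

$$
N_0=\Phi^\top\Xi\Psi,\qquad N_1=\Xi\Psi,\qquad N_2=\Xi^\top\Phi.
$$

*If $\Sigma+N_0$ is invertible, then $X_+=Z\Psi(\Phi^\top Z\Psi)^{-1}\Phi^\top Z$ has rank $r$, and*

$$
X_+-A=N_1V^\top+UN_2^\top-UN_0V^\top+(N_1-UN_0)(\Sigma+N_0)^{-1}(N_2^\top-N_0V^\top). \tag{8}
$$

User $i$ contributes the rank-one matrix $(\Xi^\top e_i)(e_i^\top\Phi)$ to $N_2$. This is the term that determines $\Delta$.

### 3.2 Upper bounds

**Theorem 2.** *Let $M\in\Theta$ and assume (6). With probability at least $1-e^{-3L}$, the output of Algorithm 2 satisfies*

$$
\|\widehat M-M\|+\sqrt{\frac{n}{\mu r}}\,\|\widehat M-M\|_{2,\infty}+\frac{\sqrt{nd}}{\mu r}\,\|\widehat M-M\|_{\max}\le C\,(L^4R\wedge\lambda).
$$

*Moreover, $\mathbb E\|\widehat M-M\|_{\rm F}^2\le Cr\,(L^8R^2\wedge\lambda^2)$.*

The first term of $R$ is the statistical cost of estimating the user factors, and the second is the cost of privacy. The statistical cost of the item factors, $\sigma\sqrt{d/p}$, is at most their geometric mean. Up to logarithms, privacy is therefore free once $n\ge d\sqrt{\mu r}/\varepsilon$. The theorem also controls the error for every individual user and entry.

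**Remark 1 (Comparison with perturbing every iteration).** Chien et al. (2021) and Wang et al. (2023) privatize each iteration, so their iterations must converge in the presence of privacy noise. In Algorithm 2 the iterates (5) are never released. Condition (6) asks only for $n\gtrsim\mu rL^3/(p\varepsilon)$ users. For fixed $p$, this depends only logarithmically on the number of items.

## 4 Minimax Lower Bounds with Differential Privacy

### 4.1 A score attack with missing entries

Under joint DP, a user's prediction need not protect her own record. We therefore apply the score attack only to the items she has not rated. Let $\varphi_h(x)=h^{-1}\cos^2(\pi x/2h)$ on $[-h,h]$. This density has Fisher information $\pi^2/h^2$.

**Lemma 5.** *Let $\vartheta\in\mathbb R^d$ have i.i.d. coordinates with density $\varphi_h$. Each of $N$ users observes each coordinate independently with probability $p\le1/2$, with independent $\mathcal N(0,\sigma_0^2)$ noise. Suppose $\widehat\vartheta\in[-h,h]^d$ satisfies (2) for changes to any one of the users $2,\dots,N$. If*

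$$
\delta\le\frac{\varepsilon}{\sqrt d}\qquad\text{and}\qquad h\le\frac{\sigma_0\sqrt{d/p}}{32N\varepsilon},
$$

*then $\mathbb E\|\widehat\vartheta-\vartheta\|^2\ge h^2d/(16\pi^2)$.*

### 4.2 Minimax lower bounds

**Theorem 3.** *Suppose $\mu\ge5$, $p\le1/2$ and $\delta\le\varepsilon/\sqrt d$. Then*

$$
\inf_{\widehat M\in\mathcal J_{\varepsilon,\delta}}\ \sup_{M\in\Theta}\mathbb E\|\widehat M-M\|_{\rm F}^2\ge cr\,(R^2\wedge\lambda^2).
$$

*If in addition $p\le\mu r/\{24(d\wedge\varepsilon n)\}$, the left side is at least $cr\lambda^2$ for every $\sigma\ge0$.*

Theorems 2 and 3 together give (3). The lower bound covers all jointly private estimators, including those that publish no common summary, and it allows polynomially small $\delta$. Some upper bound on $p$ is needed, because at $p=1$ each user can simply report her own row.

## 5 Extension to Noiseless Data

Noiseless data are covered by letting each user add a small amount of Gaussian noise to her ratings.

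**Corollary 1.** *Suppose the ratings are noiseless. Let $0<\alpha<1/2$ and $L_\alpha=\log\{nd/(\varepsilon\delta\alpha)\}$. If $p\ge C\mu rL_\alpha^3/(d\wedge\varepsilon n)$, there is a jointly $(\varepsilon,\delta)$-DP estimator such that, for every $M\in\Theta$, $\|\widehat M-M\|\le C\alpha\lambda$ with probability at least $1-e^{-3L_\alpha}$.*

By Theorem 3, $\mu r/(d\wedge\varepsilon n)$ is thus the sampling threshold for private noiseless completion, up to logarithmic factors.

## 6 Discussion

We have identified the minimax rate and the sampling threshold in all of $n,d,r,\mu,p,\sigma,\lambda$ and $\varepsilon$, up to powers of $L$. These powers are not optimized. The condition number is held fixed, and the optimal dependence on it remains open.

The accuracy analysis assumes known parameters and Gaussian noise, although the privacy guarantee needs neither. The running time is linear in $1/\delta$. We do not know whether the same rate can be attained throughout the range (6) in time polynomial in $\log(1/\delta)$.

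## 7 Technical Lemmas

The first lemma is Theorem 1.6 of Tropp (2012).

**Lemma 6 (Matrix Bernstein).** *Let $F_l$ be independent centered $d_1\times d_2$ matrices with $\|F_l\|\le\ell$. Put $v=\max\{\|\sum\mathbb EF_lF_l^\top\|,\|\sum\mathbb EF_l^\top F_l\|\}$. Then*

$$
\mathbb P\Big(\Big\|\sum F_l\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+\ell t/3}\Big).
$$

In our applications $d_1+d_2\le e^L$, so the sum has norm $\lesssim\sqrt{vL}+\ell L$ with probability at least $1-e^{-30L}$.

For $m\in\{\gamma n,n\}$ and the corresponding $a,b$, write

$$
\theta=\sqrt{\frac{(a+b)L}{q}},\qquad\sigma_*=\frac{\sigma L^2}{\sqrt p},\qquad\tau=\sigma_*\sqrt{m+d},\qquad\mathcal H_k=q^{-1}\mathcal P_k-\mathrm{Id}.
$$

Under (6), $\theta^2\lesssim1/C_1$. The next three lemmas assume $\theta\le1$ and at most $m$ users.

**Lemma 7.** *Suppose batch $k$ has mean matrix $A$. Fix $X$, and fix $\Phi,\Psi$ with $r$ columns and $\|\Phi\|_\star,\|\Psi\|_\star\lesssim1$. Put $\rho=[\![X-A]\!]$ and $\Xi=Z_k(X)-A$. With probability at least $1-e^{-20L}$,*

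$$
\|\Xi\|+\|\Xi\Psi\|_\star+\|\Xi^\top\Phi\|_\star\lesssim\theta\rho+\tau,\qquad\|\Xi\|_{2,\infty}\lesssim\rho\sqrt{aL/q}+\sigma_*\sqrt d.
$$

For orthogonal projectors $Q,P$, the map $\mathcal T_{Q,P}(W)=QW+(I-Q)WP$ is an orthogonal projection on matrices. The following is a two-space form of the tangent-space estimate of Candès and Recht (2009) and Recht (2011).

**Lemma 8.** *Fix orthogonal projectors $Q,P,P'$ with $Q_{ll}\lesssim a$ and $P_{jj},P'_{jj}\lesssim b$ for all $l,j$. With probability at least $1-e^{-20L}$, every $W$ satisfies $\|\mathcal T_{Q,P'}\mathcal H_k\mathcal T_{Q,P}(W)\|_{\rm F}\lesssim\theta\|W\|_{\rm F}$.*

**Lemma 9.** *Let $m=\gamma n$ and $A=U\Sigma V^\top$, where*

$$
V^\top V=I,\qquad I/2\preceq U^\top U\preceq I,\qquad\|U\|_\star,\|V\|_\star\le1,\qquad\Lambda I\preceq\Sigma\preceq2\kappa\Lambda I.
$$

*Compute $X_0,\dots,X_K$ from batches with mean $A$. Suppose $\theta$ and $\tau/\Lambda$ are below a sufficiently small constant. With probability at least $1-(K+1)e^{-20L}$, every $X_k$ has rank $r$ and, in the notation of Lemma 4,*

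$$
[\![X_k-A]\!]\lesssim2^{-k}\Lambda+\tau,\qquad\|B^{-1}\|\le4/\Lambda,\qquad\|\Phi\|_\star+\|\Psi\|_\star\lesssim1.
$$

*On the same event, each update satisfies the bounds of Lemma 7 and has $\|N_0\|,\|N_1\|,\|N_2\|\le\Lambda/2$.*

## References

Absil, P.-A. and J. Malick (2012). Projection-like retractions on matrix manifolds. *SIAM J. Optim.*

Brown, G., E. Linder, M. Majid and V. Singhal (2026). Privately estimating monotone statistics in polynomial time. arXiv:2605.27912.

Bun, M., J. Ullman and S. Vadhan (2014). Fingerprinting codes and the price of approximate differential privacy. *STOC*.

Cai, T. T., Y. Wang and L. Zhang (2023). Score attack: A lower bound technique for optimal differentially private learning. Preprint.

Cai, T. T., D. Xia and M. Zha (2024). Optimal differentially private PCA and estimation for spiked covariance matrices. arXiv:2401.03820.

Candès, E. and B. Recht (2009). Exact matrix completion via convex optimization. *Found. Comput. Math.*

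Candès, E. and T. Tao (2010). The power of convex relaxation: Near-optimal matrix completion. *IEEE Trans. Inf. Theory*.

Chen, Y. (2015). Incoherence-optimal matrix completion. *IEEE Trans. Inf. Theory*.

Chen, Y., Y. Chi, J. Fan, C. Ma and Y. Yan (2020). Noisy matrix completion: Understanding statistical guarantees for convex relaxation via nonconvex optimization. *SIAM J. Optim.*

Chien, S., P. Jain, W. Krichene, S. Rendle, S. Song, A. Thakurta and L. Zhang (2021). Private alternating least squares: Practical private matrix completion with tighter rates. *ICML*.

Dwork, C. and J. Lei (2009). Differential privacy and robust statistics. *STOC*.

Dwork, C., F. McSherry, K. Nissim and A. Smith (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.

Dwork, C. and A. Roth (2014). *The Algorithmic Foundations of Differential Privacy*.

Ghazi, B., P. Kamath, R. Kumar, P. Manurangsi, R. Meka and C. Zhang (2023). On user-level private convex optimization. *ICML*.

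Gill, R. and B. Levit (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli*.

Hardt, M. and M. Wootters (2014). Fast matrix completion without the condition number. *COLT*.

Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.

Hsu, J., Z. Huang, A. Roth, T. Roughgarden and Z. S. Wu (2014). Private matchings and allocations. *STOC*.

Jain, P., O. Thakkar and A. Thakurta (2018). Differentially private matrix completion revisited. *ICML*.

Kearns, M., M. Pai, A. Roth and J. Ullman (2014). Mechanism design in large games: Incentives and privacy. *ITCS*.

Keshavan, R., A. Montanari and S. Oh (2010). Matrix completion from noisy entries. *JMLR*.

Linder, E., S. Raskhodnikova, A. Smith and T. Steinke (2025). Privately evaluating untrusted black-box functions. *STOC*.

Liu, J. and K. Talwar (2019). Private selection from private candidates. *STOC*.

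McSherry, F. and I. Mironov (2009). Differentially private recommender systems. *KDD*.

Narayanan, A. and V. Shmatikov (2008). Robust de-anonymization of large sparse datasets. *IEEE S&P*.

Neufeld, A., A. Dharamshi, L. Gao and D. Witten (2024). Data thinning for convolution-closed distributions. *JMLR*.

Nissim, K., S. Raskhodnikova and A. Smith (2007). Smooth sensitivity and sampling in private data analysis. *STOC*.

Recht, B. (2011). A simpler approach to matrix completion. *JMLR*.

Rubinstein, B. and F. Aldà (2017). Pain-free random differential privacy with sensitivity sampling. *ICML*.

Singhal, V. and T. Steinke (2021). Privately learning subspaces. *NeurIPS*.

Smith, A. and A. Thakurta (2013). Differentially private feature selection via stability arguments, and the robustness of the Lasso. *COLT*.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*

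Tsfadia, E. (2024). On differentially private subspace estimation in a distribution-free setting. arXiv:2402.06465.

Vershynin, R. (2018). *High-Dimensional Probability*.

Wang, L., B. Zhao and M. Kolar (2023). Differentially private matrix completion through low-rank matrix factorization. *AISTATS*.

Wei, K., J.-F. Cai, T. Chan and S. Leung (2020). Guarantees of Riemannian optimization for low rank matrix completion. *Inverse Probl. Imaging*.

Yan, H., Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

## A Proofs of Theorems

### A.1 Proof of Theorem 1

*Privacy.* Fix a dataset. For $S\subseteq[n]$, let $T$ be a uniform subset of $S$, and let $u_S$ be the probability that $T$ is not stable. For a Borel set $\mathcal A$ of vectors, put

$$
g_S(\mathcal A)=\mathbb P(T\text{ is stable and }f(T)+\omega G\in\mathcal A).
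$$

One pass through Steps 3–4 ends the trial with probability $h_S=\delta+(1-\delta)u_S\ge\max(\delta,u_S)$. Summing a geometric series, the law $\nu_S$ of a trial given $S$ satisfies

$$
\nu_S(\mathcal A)=\frac{\delta\,g_S(\mathcal A)}{2h_S},\qquad\nu_S(\{\perp\})\ge\frac12.
$$

Let $i\notin S$ and $S'=S\cup\{i\}$. A uniform subset of $S'$ is $T$ or $T\cup\{i\}$, each with probability $1/2$. Hence $u_{S'}\ge u_S/2$ and $h_{S'}\ge h_S/2$.

When both $T$ and $T\cup\{i\}$ are stable, Lemma 1 compares their Gaussian releases. The event that $T$ is not stable has probability $u_S$. Therefore

$$
2g_{S'}(\mathcal A)\le g_S(\mathcal A)+\{2g_S(\mathcal A)+\delta+u_S\},
$$

and so

$$
\nu_{S'}(\mathcal A)\le\frac{\delta\{3g_S(\mathcal A)+\delta+u_S\}}{2h_S}\le3\nu_S(\mathcal A)+\delta.
$$

The resulting inequality also holds for events containing $\perp$, since then $3\nu_S(\mathcal A)\ge1$.

Let $\nu$ be the law of a trial conditional on $i\notin S$. It does not depend on the record of user $i$. Averaging over the other members of $S$ shows that, whatever this record is,

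$$
(1-\gamma)\nu(\mathcal A)\le\mathbb P(\text{trial}\in\mathcal A)\le(1+2\gamma)\nu(\mathcal A)+\gamma\delta.
$$

Since $\gamma\le1/4$, we have $(1+2\gamma)/(1-\gamma)\le e^{4\gamma}$. Each trial is thus $(4\gamma,\gamma\delta)$-DP. Basic composition over $K$ trials and post-processing give $(\varepsilon,\delta)$-DP.

*Cost and accuracy.* For each trial, generate in advance the geometric waiting time of Step 4, which has mean $1/\delta$, and that many sets $T$. Each stability test uses at most $n+1$ evaluations, which proves the cost bound.

Each generated set is marginally a Bernoulli$(\gamma/2)$ sample, and the sets are independent of the waiting times. The probability that any of them lies outside $\mathcal G$ is therefore at most $K\beta/\delta$. If none does, every trial that passes Step 1 gives an answer. All trials fail Step 1 with probability $2^{-K}$. Finally, $G$ can be drawn after $T^*$ has been selected. ∎

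### A.2 Proof of Theorem 2

If $\lambda<C_1L^4R$, both claims hold for $\widehat M=0$ by (4). Assume otherwise, so that $\zeta:=L^4R/\lambda\le1/C_1$.

*Step 1: the published subspace.* Apply Theorem 1, with $\mathcal G$ the family of sets satisfying the conclusions of Lemma 3. Except with probability $2^{-K}+Ke^{-10L}/\delta$,

$$
P_1=P+\omega G_1,\qquad P_2=P+\omega G_2,\qquad\|P-VV^\top\|_\star\lesssim\zeta.
$$

Here $G_1,G_2$ are independent standard Gaussian matrices. Since $V_1$ is independent of $G_2$, the matrix $G_2V_1$ is a standard Gaussian $d\times r$ matrix.

A standard Gaussian $d_1\times d_2$ matrix has norm at most $\sqrt{d_1}+\sqrt{d_2}+t$ with probability at least $1-e^{-t^2/2}$. Apply this to $G_1$, to $G_2V_1$ and to each row of $G_2V_1$, and use $r/b\le d$. Except with probability $e^{-20L}$,

$$
\omega\|G_1\|+\omega\|G_2V_1\|_\star\lesssim\omega\sqrt{dL}\lesssim\Delta L\sqrt d\lesssim\zeta.
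$$

Thus $\|P_1-VV^\top\|\lesssim\zeta$, and the $r$-th singular value of $P_1$ is at least $1/2$. It follows that $\|(I-VV^\top)V_1\|\lesssim\zeta$, and hence $\|(V^\top V_1)^{-1}\|\le2$.

Consequently $\widetilde P$ projects onto the range of $V+F$, where

$$
F=\{(P-VV^\top)V_1+\omega G_2V_1\}(V^\top V_1)^{-1},\qquad\|F\|_\star\lesssim\zeta.
$$

The singular values of $V+F$ are at least $1/2$. An orthonormal basis $\widetilde\Psi$ of its range therefore has $\|\widetilde\Psi\|_\star\lesssim1$. Since $(I-\widetilde P)V=-(I-\widetilde P)F$, we get $\|(I-\widetilde P)V\|_\star\lesssim\zeta$.

*Step 2: the users' iterations.* Take $m=n$. By (4), $[\![M(I-\widetilde P)]\!]\lesssim\lambda\zeta$. With $\Xi=Z_{K+k}(M_{k-1})-M$,

$$
M_k-M=\Xi\widetilde\Psi\widetilde\Psi^\top-M(I-\widetilde P).
$$

Batch $K+k$ is independent of $\widetilde P$ and $M_{k-1}$. Since $\theta$ is small, Lemma 7 gives

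$$
[\![M_k-M]\!]\le\tfrac12[\![M_{k-1}-M]\!]+C(\tau+\lambda\zeta).
$$

We have $\tau\lesssim L^2R$, because $\sqrt d\le\sqrt n+d/\sqrt n$. Also $2^{-K}\lambda\le\sigma\le R$. Hence $[\![M_K-M]\!]\lesssim L^4R$. For large $C_1$, no row is then altered in Step 5 of the algorithm. The failure probabilities sum to at most $e^{-3L}$, which proves the first claim.

*Step 3: the risk.* On this event $\widehat M-M$ has rank at most $2r$, so $\|\widehat M-M\|_{\rm F}^2\lesssim rL^8R^2$. On every outcome, Step 5 ensures $\|\widehat M-M\|_{\rm F}^2\lesssim\mu r\lambda^2$. Since $e^{-3L}\mu r\lambda^2\le\sigma^2\le R^2$, the second claim follows. ∎

### A.3 Proof of Theorem 3

*Step 1: two families.* For $t\in\{n,d\}$, consider $t\times r$ matrices whose columns are normalized indicators of $r$ disjoint blocks of equal size. We use two block sizes.

- A *thin* frame has blocks of size $N=\lceil t/(\mu r)\rceil\le2t/(\mu r)$. Its squared row norms are at most $\mu r/t$.
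- A *wide* frame has blocks of size $\lfloor t/r\rfloor$. Its squared row norms are at most $2r/t$.

Define

$$
\text{(I)}\quad M=U_0(\tfrac32\lambda V_0+\Gamma)^\top,\qquad\qquad\text{(II)}\quad M=(\tfrac32\lambda U_0+\Gamma)V_0^\top.
$$

In (I), $U_0$ is thin and $V_0$ is wide. In (II), the roles are reversed. From now on, $N$ is the block size of the thin frame and $t$ is the number of rows of $\Gamma$. The entries of $\Gamma$ are i.i.d. and symmetric on $[-h,h]$, with $h\le c_0\lambda/\sqrt t$ and $c_0\le1/10$.

If $\|\Gamma\|\le\lambda/2$, the perturbed factor has singular values in $[\lambda,2\lambda]$. An orthonormal basis of its range then has squared row norms at most $(3/\sqrt2+c_0)^2r/t\le5r/t$. Thus $M\in\Theta$. By Theorem 4.4.5 of Vershynin (2018), $\mathbb E\|\Gamma\|\le Ch\sqrt t$. Markov's inequality gives $\mathbb P(M\notin\Theta)\le2Cc_0$.

Project each row of $\widehat M$ onto the convex set of values that this row of $M$ takes as $\Gamma$ ranges over the cube. This preserves joint DP, does not increase the loss on the family, and bounds the loss by $4h^2tr$. Choose $c_0$ so that $\mathbb P(M\notin\Theta)\le1/1600$. Then a Bayes risk of at least $h^2tr/200$ for the projected estimator implies

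$$
\sup_{M\in\Theta}\mathbb E\|\widehat M-M\|_{\rm F}^2\ge h^2tr/400. \tag{9}
$$

*Step 2: the privacy term.* Use (I) with prior $\varphi_h$. Subtract the known part of $M$ and multiply by $\sqrt N$. The users in block $k$ then observe $\vartheta=\Gamma e_k$ with noise level $\sigma_0=\sigma\sqrt N$. The other users' records are independent of $\vartheta$ and act as internal randomness.

The prediction for any one user in the block is private with respect to the others. Lemma 5 applies with

$$
h=\frac{\sigma}{32\varepsilon}\sqrt{\frac{d}{pN}}\ \wedge\ \frac{c_0\lambda}{\sqrt d}.
$$

Each of the $Nr$ rows in the blocks has Bayes risk at least $h^2d/(16\pi^2N)$. By (9) and $N\le2n/(\mu r)$, the minimax risk is at least

$$
cr\left(\frac{\sigma^2\mu rd^2}{pn\varepsilon^2}\wedge\lambda^2\right).
$$

*Step 3: the statistical term.* Use (II) with prior $\varphi_h$ and $h=(\sigma/\sqrt p)\wedge(c_0\lambda/\sqrt n)$. The Fisher information of the data about each entry of $\Gamma$ is $p/\sigma^2$. By the van Trees inequality (Gill and Levit, 1995), the Bayes risk of that entry is at least

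$$
(p/\sigma^2+\pi^2/h^2)^{-1}\ge h^2/11.
$$

Thus (9) gives the lower bound $cr\{(\sigma^2n/p)\wedge\lambda^2\}$. Together with Step 2, this proves the first claim.

*Step 4: the threshold.* Let the entries of $\Gamma$ be uniform on $\{-h,h\}$, with $h=c_0\lambda/\sqrt t$. At least one of the following cases applies.

Suppose $p\le\mu r/(24\varepsilon n)$, and use (I), so that $Np\le1/(12\varepsilon)$. Fix a user $i$ in block $k$ and an item $j$. With probability at least $1/4$, user $i$ does not rate $j$ and at most $1/(6\varepsilon)$ other users of the block do. Condition on such a sampling pattern, on the noise and on the other entries of $\Gamma$.

Flipping $\Gamma_{jk}$ changes only the records of those users. Each change moves the law of row $i$ of $\widehat M$ by at most $e^\varepsilon-1+\delta\le3\varepsilon$ in total variation. The total change is at most $1/2$, so any guess of the sign from that row errs with probability at least $1/4$. Hence $\mathbb E(\widehat M_{ij}-M_{ij})^2\ge h^2/(16N)$, and (9) applies.

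Suppose instead $p\le\mu r/(24d)$, and use (II), so that $Np\le1/12$. With probability at least $1/2$, user $i$ rates no item of block $k$. The data are then independent of $\Gamma_{ik}$. Its Bayes risk is at least $h^2/2$, and (9) applies again.

In both cases $h^2tr=c_0^2r\lambda^2$. ∎

### A.4 Proof of Corollary 1

Add independent Gaussian noise of level $\sigma=\lambda e^{-4L_\alpha}$ to the ratings, and run Algorithm 2. Then $L_\alpha\le L\lesssim L_\alpha$, so (6) holds. Using $p\ge1/d$ and $\mu r\le n$,

$$
R\le\sigma\sqrt d\,(\sqrt n+d/\varepsilon)\le2\lambda e^{-2L_\alpha}.
$$

Hence $L^4R\lesssim\alpha\lambda$, and Theorem 2 applies. ∎

## B Proofs of Lemmas

### B.1 Proof of Lemma 2

This is the billboard argument of Hsu et al. (2014). For two $i$-neighbors, couple the splitting so that all users other than $i$ have identical batches, and condition on all batches. By Theorem 1, the two laws of the result of Algorithm 1 satisfy (2). The rows of $\widehat M$ other than $i$ are the same function of that result in both datasets. Averaging over the splitting proves joint DP.

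Each evaluation of $f$ requires one convex program, solved to the stated accuracy, and $O(K)$ matrix operations. Theorem 1 bounds the number of evaluations. ∎

### B.2 Proof of Lemma 3

*Step 1: the subsample.* Let $U_T$ be the rows of $U$ in $T$. Apply Lemma 6 to $U_T^\top U_T-(\gamma/2)I$, with $\ell=\mu r/n$ and $v\le\gamma\mu r/n$, and also to $|T|-\gamma n/2$. Under (6), except with probability $2e^{-30L}$,

$$
(\gamma/4)I\preceq U_T^\top U_T\preceq\gamma I,\qquad|T|\le m=\gamma n.
$$

Fix such a $T$, and let $A$ consist of the corresponding rows of $M$. For the rest of this proof, $U\Sigma V^\top$ denotes the SVD of $A$. The projector $VV^\top$ is unchanged, $\|U\|_\star,\|V\|_\star\le1$, and $\Lambda I\preceq\Sigma\preceq2\kappa\Lambda I$.

Since $\sqrt{d/\varepsilon}\le\sqrt n+d/(\varepsilon\sqrt n)$,

$$
\frac\tau\Lambda\lesssim\frac{\sigma_*(\sqrt n+\sqrt{d/\gamma})}{\lambda}\lesssim\frac{L^3R}{\lambda}\le\frac1{C_1}. \tag{10}
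$$

Deleting a row of $U$ leaves $U^\top U\succeq(1-a)I\succeq I/2$. Lemma 9 therefore applies to the run on $T$ and to the runs on all sets $T\setminus\{i\}$, with the same $\Sigma$ and $V$.

We also use Lemma 8 once for each $i$ and $k$, conditionally on the earlier batches. The total failure probability is at most $e^{-10L}$. We work on the complementary event.

*Step 2: comparing the bases.* Fix $i\in T$ and put $D=I-e_ie_i^\top$. Primes denote the run on $T\setminus\{i\}$, with a zero row inserted at position $i$. Its mean matrix is $DA=(DU)\Sigma V^\top$. At a given iteration, write

$$
W=X-A,\qquad W'=X'-DA,\qquad E=DX-X',\qquad s=\|E\|_{\rm F}.
$$

Let $\rho=\max\{[\![W]\!],[\![W']\!]\}\lesssim\Lambda$. Then

$$
X-X'=E+e_ie_i^\top X,\qquad W-W'=E+e_ie_i^\top W.
$$

Since $DX'=X'$, we have $B'=U^\top X'V$. Using $\|U^\top e_i\|\le\sqrt a$ and $\|e_i^\top X\|\lesssim\sqrt a\Lambda$, we obtain

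$$
\|B-B'\|_{\rm F}\lesssim s+a\Lambda,\qquad\|B^{-1}-B'^{-1}\|_{\rm F}\lesssim(s+a\Lambda)/\Lambda^2.
$$

By (7),

$$
\begin{aligned}
D\Phi-\Phi'&=EVB^{-1}+X'V(B^{-1}-B'^{-1}),\\
\Psi-\Psi'&=(I-VV^\top)\big\{(W-W')^\top UB^{-\top}+W'^\top U(B^{-1}-B'^{-1})^\top\big\}.
\end{aligned}
$$

Since $\|(W-W')^\top U\|_{\rm F}\le s+a\rho$, it follows that

$$
\|D\Phi-\Phi'\|_{\rm F}\lesssim\frac s\Lambda+a,\qquad\|\Psi-\Psi'\|_{\rm F}\lesssim\frac{s+a\rho}{\Lambda}. \tag{11}
$$

*Step 3: comparing one update.* Take $X=X_{k-1}$, and write $s_k$ for the value of $s$ at iteration $k$. Let $\mathcal F(N_0,N_1,N_2)$ be the right side of (8) with $DU$ in place of $U$. Lemma 4 gives

$$
D(X_k-A)=\mathcal F(N_0,DN_1,N_2),\qquad X_k'-DA=\mathcal F(N_0',N_1',N_2').
$$

All arguments have spectral norm at most $\Lambda/2$, so both inverses have norm at most $2/\Lambda$. Changing one factor at a time and using the resolvent identity yields

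$$
s_k\lesssim\|N_0-N_0'\|_{\rm F}+\|DN_1-N_1'\|_{\rm F}+\|N_2-N_2'\|_{\rm F}.
$$

The two runs share their noise outside row $i$. Hence $D\Xi-\Xi'=-\mathcal H_k(E)$. Using $D\Phi'=\Phi'$,

$$
\begin{aligned}
DN_1-N_1'&=D\Xi(\Psi-\Psi')-\mathcal H_k(E)\Psi',\\
N_2-N_2'&=(\Xi^\top e_i)(e_i^\top\Phi)+\Xi^\top(D\Phi-\Phi')-\mathcal H_k(E)^\top\Phi',\\
N_0-N_0'&=(N_2-N_2')^\top\Psi'+N_2^\top(\Psi-\Psi').
\end{aligned}
$$

Let $Q',P,P'$ project onto the ranges of $\Phi',\Psi,\Psi'$. These three bases have singular values at least one, because $U^\top\Phi'=V^\top\Psi=V^\top\Psi'=I$. Thus $Q'_{ll}\lesssim a$ and $P_{jj},P'_{jj}\lesssim b$. The projectors depend only on earlier batches.

Moreover, $(I-Q')X'=0$ and $XP=X$, so $E=\mathcal T_{Q',P}(E)$. Lemma 8 now gives

$$
\|\mathcal H_k(E)\Psi'\|_{\rm F}+\|\mathcal H_k(E)^\top\Phi'\|_{\rm F}\lesssim\|\mathcal T_{Q',P'}\mathcal H_k(E)\|_{\rm F}\lesssim\theta s_{k-1}.
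$$

Combining these bounds with (11),

$$
s_k\le C\Big(\theta+\frac{\|\Xi\|}{\Lambda}\Big)s_{k-1}+C\big(\sqrt a\,\|\Xi\|_{2,\infty}+a\|\Xi\|\big). \tag{12}
$$

*Step 4: solving the recursion.* By Lemmas 7 and 9, $\|\Xi\|\lesssim\theta\Lambda+\tau$. For large $C_1$, the coefficient of $s_{k-1}$ in (12) is therefore at most $1/4$.

Since $ma=4db$,

$$
a\tau^2\le\frac{aL}{q}\tau^2=\sigma_*^2d\,\frac{(4b+a)L}{q}\le4\sigma_*^2d. \tag{13}
$$

Insert $\rho\lesssim2^{-k}\Lambda+\tau$ into Lemma 7 and use (13). The last term of (12) is then $\lesssim2^{-k}\Lambda+\sigma_*\sqrt{ad}$.

Initially $E$ has rank at most $2r$ and norm $\lesssim\Lambda$, so $s_0\lesssim\sqrt r\Lambda$. Therefore

$$
s_K\lesssim2^{-K}\sqrt r\,\Lambda+\sigma_*\sqrt{ad}\lesssim\sigma_*\sqrt{ad},
$$

where we used $2^{-K}\lambda\le\sigma/n$ and $a\ge r/n$.

For the final projectors, with $\dagger$ denoting the pseudoinverse,

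$$
\|P-P'\|_{\rm F}=\sqrt2\,\|(I-P')(\Psi-\Psi')\Psi^\dagger\|_{\rm F}\le\sqrt2\,\|\Psi-\Psi'\|_{\rm F}.
$$

By (11) and (13), this is at most a constant times

$$
\frac{\sigma_*\sqrt{ad}}{\Lambda}=\frac{4\sigma L^2}{\lambda\gamma}\sqrt{\frac{\mu rd}{np}}.
$$

Since $1/\gamma\lesssim L/\varepsilon$, the first claim holds for a large $C_2$ that does not depend on $C_1$.

*Step 5: accuracy.* By (7) and Lemma 9, the final basis is $\Psi=V+F_0$, where $V^\top F_0=0$ and $\|F_0\|_\star\lesssim2^{-K}+\tau/\Lambda$. We have

$$
P-VV^\top=F_0\Psi^\dagger+V(\Psi^\dagger-V^\top),\qquad\Psi^\dagger=(I+F_0^\top F_0)^{-1}(V+F_0)^\top.
$$

Hence $\|P-VV^\top\|_\star\lesssim\|F_0\|_\star$. The second claim follows from (10) and $2^{-K}\le R/\lambda$. ∎

### B.3 Proof of Lemma 4

The identities $U^\top\Phi=V^\top\Psi=I_r$ follow from the definition of $B$. They show that $\Phi$ and $\Psi$ have rank $r$, so these matrices span the stated spaces. The second expression for $\Psi$ uses $(I-VV^\top)A^\top=0$.

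Next, $\Phi^\top Z\Psi=\Sigma+N_0$, and

$$
Z\Psi=U(\Sigma+N_0)+(N_1-UN_0),\qquad\Phi^\top Z=(\Sigma+N_0)V^\top+(N_2^\top-N_0V^\top).
$$

Multiplying out gives (8). The rank is $r$ because $\Phi^\top X_+\Psi=\Sigma+N_0$ is invertible. ∎

### B.4 Proof of Lemma 5

Define vectors $\psi$ and $z_1,\dots,z_N$ by

$$
\psi_j=\mathbf 1\{j\notin\Omega_1\}(\widehat\vartheta_j-\vartheta_j),\qquad z_{lj}=\mathbf 1\{j\in\Omega_l\}\frac{Y_{lj}-\vartheta_j}{\sigma_0^2}.
$$

Condition on the sampling pattern $\Omega$ and integrate by parts in $\vartheta_j$. Since $\varphi_h(\pm h)=0$,

$$
\mathbb E\Big[(\widehat\vartheta_j-\vartheta_j)\Big(\frac{\varphi_h'(\vartheta_j)}{\varphi_h(\vartheta_j)}+\sum_lz_{lj}\Big)\,\Big|\,\Omega\Big]=1.
$$

Sum over $j\notin\Omega_1$, take expectations and apply Cauchy–Schwarz. This gives

$$
\frac d2\le(1-p)d\le\frac{\pi\sqrt d}{h}\big(\mathbb E\|\psi\|^2\big)^{1/2}+\sum_{l=2}^N\mathbb E\langle\psi,z_l\rangle. \tag{14}
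$$

Fix $l\ge2$. Let $\psi'$ be computed after replacing the record of user $l$ by a conditionally independent copy. Given $\vartheta$, the vector $z_l$ is independent of $\psi'$, is centered, and has covariance $pI/\sigma_0^2$. Since $\|\psi'\|\le2h\sqrt d$,

$$
\mathbb E\langle\psi',z_l\rangle=0,\qquad\mathbb E|\langle\psi',z_l\rangle|\le2h\sqrt{dp}/\sigma_0.
$$

Now condition on $\vartheta$ and both datasets. The two inner products are the same function of the respective outputs, and this function is bounded by $2h\sqrt d\,\|z_l\|$. Integrate (2) over the level sets of its positive and negative parts, and then remove the conditioning. We obtain

$$
\mathbb E\langle\psi,z_l\rangle\le(e^\varepsilon-1)\,\mathbb E|\langle\psi',z_l\rangle|+4\delta h\sqrt d\,\mathbb E\|z_l\|\le\frac{8\varepsilon h\sqrt{dp}}{\sigma_0}.
$$

The last step uses $e^\varepsilon-1\le2\varepsilon$, $\mathbb E\|z_l\|\le\sqrt{dp}/\sigma_0$ and $\delta\sqrt d\le\varepsilon$. By the assumption on $h$, the sum in (14) is at most $d/4$. Hence

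$$
\mathbb E\|\widehat\vartheta-\vartheta\|^2\ge\mathbb E\|\psi\|^2\ge h^2d/(16\pi^2).\qquad∎
$$

## C Proofs of Technical Lemmas

### C.1 Proof of Lemma 7

Put $W=X-A$, and let $\xi^k$ be the noise matrix of the batch. Then

$$
\Xi=-\mathcal H_k(W)+q^{-1}\mathcal P_k(\xi^k).
$$

Except with probability $e^{-30L}$, all entries of $\xi^k$ have magnitude $\lesssim\sigma L$. Condition on these magnitudes. The signs remain independent and uniform, so the entries of $\Xi$ are independent and centered, with

$$
|\Xi_{lj}|\lesssim\ell_0:=\frac{\rho\sqrt{ab}+\sigma L}{q},\qquad\mathbb E\,\Xi_{lj}^2\lesssim\frac{W_{lj}^2+\sigma^2L^2}{q}.
$$

Apply Lemma 6 to the following sums over entries. For the vector-valued sums we bound $v$ by the expected squared norm, using $\|\Phi\|_{\rm F}^2,\|\Psi\|_{\rm F}^2\lesssim r$, $r/a\le m$ and $r/b\le d$.

| Sum | $v\lesssim$ | $\ell\lesssim$ |
|---|---|---|
| $\Xi$ | $\{\rho^2(a+b)+\sigma^2L^2(m+d)\}/q$ | $\ell_0$ |
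| $e_l^\top\Xi$ | $(\rho^2a+\sigma^2L^2d)/q$ | $\ell_0$ |
| $a^{-1/2}e_l^\top\Xi\Psi$ | $(\rho^2b+\sigma^2L^2m)/q$ | $\ell_0\sqrt{b/a}$ |
| $b^{-1/2}e_j^\top\Xi^\top\Phi$ | $(\rho^2a+\sigma^2L^2d)/q$ | $\ell_0\sqrt{a/b}$ |

Since $\sigma L\sqrt{L/q}\lesssim\sigma_*$, each term $\sqrt{vL}$ is within the claimed bound. For the terms $\ell L$, use $(a+b)L/q=\theta^2\le1$, $1/a\le m$ and $1/b\le d$ to get

$$
\begin{aligned}
\ell_0L&\lesssim\rho\sqrt{aL/q}+\sigma_*\sqrt d,\\
\ell_0L\sqrt{b/a}&\lesssim\theta^2\rho+\sigma_*\sqrt m,\\
\ell_0L\sqrt{a/b}&\lesssim\theta^2\rho+\sigma_*\sqrt d.
\end{aligned}
$$

A union bound over rows and columns completes the proof. ∎

### C.2 Proof of Lemma 8

Let $x_{lj}$ and $y_{lj}$ be the vectorizations of $\mathcal T_{Q,P'}(e_le_j^\top)$ and $\mathcal T_{Q,P}(e_le_j^\top)$. Their squared norms are at most $Q_{ll}+P'_{jj}$ and $Q_{ll}+P_{jj}$, and hence are $\lesssim a+b$. The operator in the lemma is

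$$
\sum_{l,j}(\chi_{lj}/q-1)\,x_{lj}y_{lj}^\top,
$$

where the $\chi_{lj}$ are independent Bernoulli$(q)$ variables. Both $\sum x_{lj}x_{lj}^\top$ and $\sum y_{lj}y_{lj}^\top$ are orthogonal projections. Lemma 6 applies with $\ell,v\lesssim(a+b)/q$ and bounds the norm by $C(\theta+\theta^2)$. ∎

### C.3 Proof of Lemma 9

We show by induction that

$$
\operatorname{rank}X_k=r,\qquad\|X_k-A\|\le\Lambda/4,\qquad[\![X_k]\!]\le8\kappa^2\Lambda. \tag{15}
$$

Whenever (15) holds, $B=U^\top U\Sigma+U^\top(X_k-A)V$ has smallest singular value at least $\Lambda/4$. Then (4) and (7) give $\|\Phi\|_\star,\|\Psi\|_\star\le32\kappa^2$.

*Initialization.* By (4), $[\![A]\!]\le2\kappa\Lambda$, so $A$ is feasible in the convex program. Lemma 7 with $X=0$ gives $\|Z_0(0)-A\|\lesssim\theta\Lambda+\tau$. Hence

$$
\|\bar X-A\|\le2\|Z_0(0)-A\|+\Lambda/100\le\Lambda/8.
$$

It follows that $\|X_0-A\|\le\Lambda/4$. The $r$-th singular value of $\bar X$ is at least $\Lambda/\sqrt2-\Lambda/8\ge\Lambda/2$, so $X_0$ has rank $r$. Since $X_0=\bar XX_0^\dagger\bar X$, (4) gives $[\![X_0]\!]\le(2\kappa\Lambda)^2\cdot2/\Lambda$. This proves (15) for $k=0$.

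*Induction.* Assume (15) for $k-1$, and apply Lemma 7 conditionally on the earlier batches. It gives

$$
\eta:=\max\{\|N_0\|,\|N_1\|_\star,\|N_2\|_\star\}\lesssim\theta[\![X_{k-1}-A]\!]+\tau.
$$

In particular, $\eta\le\Lambda/2$ when $\theta$ and $\tau/\Lambda$ are small. By Lemma 4 and (4), $X_k$ has rank $r$ and

$$
[\![X_k-A]\!]\le3\eta+8\eta^2/\Lambda\le7\eta.
$$

For small enough $\theta$ and $\tau/\Lambda$, the right side is at most $\Lambda/4$, which gives (15) for $k$. It is also at most $\tfrac12[\![X_{k-1}-A]\!]+C\tau$. Iterating this inequality and taking a union bound over the $K+1$ batches proves the lemma. ∎
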